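\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\operatorname{Gal}}

\title{A sharp gap and an inverse theorem for small value sets over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polynomial of degree $d$ over $\F_q$ takes at least $\lceil q/d\rceil$ values, and the polynomials attaining this bound were recently classified by Borges and Reis. We show that every other polynomial takes at least $\frac32(q/d-3)$ values, with no restriction on $d$ or $q$. The constant $3/2$ is sharp. We also determine the structure of polynomials with at most $(2-\varepsilon)q/d$ values for all $d\leq \varepsilon q/12$, a problem studied by Gomez-Calderon and Madden for $d<q^{1/4}$ coprime to $q$. Finally, for every fixed $K$ and $q=p^n$, we prove that a rational function of degree $d\leq c(K)p^{\lceil n/2\rceil}$ with at most $Kq/d$ values is a Galois cover composed on both sides with maps of bounded degree. Over prime fields this covers all degrees up to a constant multiple of $p$. Over fields of odd square order the range is best possible.
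\end{abstract}

\maketitle

\section{Introduction}

In what follows, $q=p^n$ is a power of a prime $p$, and $\F_q$ is the field of order $q$. The \emph{value set} of a nonconstant polynomial or rational function $f$ over $\F_q$ is $V_f=f(\F_q)\subseteq \F_q\cup\{\infty\}$.

Our subject is the inverse problem for value sets: what must $f$ look like if $V_f$ is about as small as the degree allows? The point of comparison is the following estimate.

\begin{lem}[Trivial lower bound]\label{lem:triv}
If $f\in\F_q(x)$ has degree $d\geq1$, then $|V_f|\geq\lceil q/d\rceil$.
\end{lem}
\begin{proof}
Each value is taken at most $d$ times.
\end{proof}

A polynomial attaining this bound is a \emph{minimal value set polynomial} (MVSP). Examples are $x^d$ with $d\mid q-1$, and the trace onto a subfield. Carlitz, Lewis, Mills and Straus \cite{CLMS} and Mills \cite{Mills} began the study of MVSPs in the 1960s. Borges and Concei\c{c}\~ao \cite{BC} listed those whose value set is a subfield, and the classification was completed this year.

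\begin{thm}[Borges and Reis \cite{BR1,BR2}]\label{thm:BR}
Up to affine changes of the variable and of the value, every MVSP with at least three values has the form $A(P(x))^v$. Here $P$ is an MVSP whose value set is a subfield $L$ of $\F_q$, $A(x)=\prod_{u\in U}(x-u)$ for a subspace $U\subseteq L$ over a subfield $L_0$, and $v$ divides $|L_0|-1$.
\end{thm}

This says nothing about a polynomial that misses the trivial bound, even by one value, and much less is known about those. Gomez-Calderon \cite{GC} found a gap of order $q/d^2$ above the trivial bound for small $d$ coprime to $p$. Gomez-Calderon and Madden \cite{GM} described the polynomials with $|V_f|<2q/d$ when $d<q^{1/4}$ and $p\nmid d$. Voloch \cite{V89} obtained lower bounds for larger degrees over prime fields, by counting points on the curve $f(X)=f(Y)$. Bartoli, Borges and Quoos \cite{BBQ} showed, under additional hypotheses, that rational functions with minimal or nearly minimal value sets are Galois covers. When $q$ is large in terms of $d$, one can also use monodromy groups, following Cohen \cite{Cohen}. (A recent paper in that direction, which we have not consulted, is listed in the bibliography of \cite{BR2}.) To our knowledge, the size of the gap above the trivial bound has remained open for general $d$ and $q$. We determine it up to an additive constant.

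\begin{thm}\label{thm:gap}
If $f\in\F_q[x]$ has degree $d\geq1$ and is not an MVSP, then
$$|V_f|\geq \frac32\left(\frac qd-3\right).$$
\end{thm}

There are polynomials of degree $4$, and polynomials of degree $q^{1-o(1)}$, for which this is sharp up to the additive constant (Example~\ref{ex:gap}). Theorem~\ref{thm:gap} comes with a more precise statement, which locates an MVSP inside an arbitrary polynomial.

\begin{thm}\label{thm:structure}
Let $f\in\F_q[x]$ have degree $d$, with $f'\neq0$. There are $g,h\in\F_q[x]$ such that $f=g\circ h$, $h$ is an MVSP, and $j=\deg g$ satisfies
$$|V_f|\geq\frac{2j}{j+1}\left(\frac qd-3\right).$$
\end{thm}

\begin{cor}\label{cor:two}
Let $0<\varepsilon<1$, and let $f\in\F_q[x]$ have degree $1\leq d\leq\varepsilon q/12$. If $|V_f|\leq(2-\varepsilon)q/d$, then $f=g\circ h$, where $h$ is an MVSP and $\deg g<4/\varepsilon$.
\end{cor}
\begin{proof}
If $f'=0$, then $f$ is a $p$-th power, and Lemma~\ref{lem:triv} applied to its $p$-th root gives $|V_f|\geq 2q/d$. Hence $f'\neq0$. With $Q=q/d$, Theorem~\ref{thm:structure} gives $\varepsilon Q\leq 2Q/(j+1)+6$. Since $6\leq\varepsilon Q/2$, we get $j+1\leq4/\varepsilon$.
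\end{proof}

The polynomial $h$ is then described by Theorem~\ref{thm:BR}, which is not needed in our proofs. Corollary~\ref{cor:two} fails at the threshold $2$ (Example~\ref{ex:two}).

The same argument answers a question from coding theory. Call $b\in\F_q$ a \emph{split value} of $f$ if $f-b$ has $d$ distinct roots in $\F_q$. The locally recoverable codes of Tamo and Barg \cite{TB} are built from a polynomial with many split values, and their length is at most $d$ times the number of these values. Micheli \cite{Mi} estimated this number when $q$ is large in terms of $d$. The next theorem shows, for every $d$, that only MVSPs give codes of length more than $(q+d-1)/2$. It too is sharp up to an additive constant (Example~\ref{ex:split}).

\begin{thm}\label{thm:split}
A polynomial in $\F_q[x]$ of degree $d\geq1$ with more than $\frac{q+d-1}{2d}$ split values is an MVSP.
\end{thm}

Our last theorem replaces $2-\varepsilon$ by an arbitrary constant and allows rational functions, at the price of a bound on the degree. We call $\pi\in\F_q(x)$ a \emph{Galois cover} if $\F_q(\pi)$ is the fixed field in $\F_q(x)$ of a subgroup $G$ of $\mathrm{PGL}_2(\F_q)$.

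\begin{thm}\label{thm:inverse}
For every $K\geq1$ there are $c,C>0$ with the following property. Let $q=p^n$, and let $f\in\F_q(x)$ have degree $1\leq d\leq c\,p^{\lceil n/2\rceil}$. If $|V_f|\leq Kq/d$, then
$$f=g_1\circ\pi\circ g_2,$$
where $\pi$ is a Galois cover and $g_1,g_2\in\F_q(x)$ have degree at most $C$. If $f$ is a polynomial, then $g_1,\pi,g_2$ can be taken to be polynomials, with $G\leq\mathrm{AGL}_1(\F_q)$.
\end{thm}

Conversely, $G$ has at most three non-regular orbits on the projective line, so any such composition takes at most $C^2(q+1)/d+3$ values. Theorem~\ref{thm:inverse} is thus a characterization, up to the values of the constants. Over prime fields it reads as follows.

\begin{cor}
For every $K\geq 1$ there are $c,C>0$ such that each $f\in\F_p[x]$ of degree $1\leq d\leq cp$ with $|V_f|\leq Kp/d$ has the form $g_1(g_2(x)^s)$, where $s\mid p-1$ and $g_1,g_2\in\F_p[x]$ have degree at most $C$.
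\end{cor}
\begin{proof}
Take $c<1$. A subgroup of $\mathrm{AGL}_1(\F_p)$ of order less than $p$ is conjugate to a group of maps $x\mapsto\zeta x$.
\end{proof}

The degree bound in Theorem~\ref{thm:inverse} has the right order when $q$ is an odd square or the cube of an odd prime (Example~\ref{ex:range}). Above that bound and for $K\geq2$, subfields produce further examples, and we do not obtain a classification there.

Our approach has parallels with Yip's bound for the directions determined by a Cartesian product \cite{Yip}. That proof counts the multiple roots of an auxiliary polynomial, as in Stepanov's method. When the derivative vanishes identically, it extracts the largest possible inner map $x^{p^t}$ and counts roots of the outer polynomial instead. The loss is measured by $p^t$, and in the application to cliques this is at most $\sqrt{q/p}$ for non-square $q$. Both the extraction and the bound on the power of $p$ have analogues here; see Remarks~\ref{rem:extract} and~\ref{rem:power}.

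\medskip

\textbf{Notation.} A prime denotes the formal derivative. In Section~\ref{sec:inverse}, a quantity is \emph{bounded} if it is at most a function of $K$, and the constants in $O(\cdot)$ and $\gg$ depend only on $K$. We use L\"uroth's theorem freely, including the fact that a field between $\F_q(f)$ and $\F_q(x)$ has a polynomial generator when $f$ is a polynomial.

\textbf{Structure of the paper.} Section~\ref{sec:gap} contains the proofs of Theorems~\ref{thm:gap}, \ref{thm:structure} and~\ref{thm:split}, and Section~\ref{sec:inverse} that of Theorem~\ref{thm:inverse}. The examples showing sharpness are collected in Section~\ref{sec:examples}.

\section{Improved lower bound on the size of value sets}\label{sec:gap}

Fix $f\in\F_q[x]$ of degree $d$ with $f'\neq0$, and put $\varphi=(x^q-x)f'$. Choose a polynomial $h$ with
$$\F_q(h)=\F_q(f,\varphi).$$
A rational function of $h$ that is a polynomial in $x$ is a polynomial in $h$. So we may write $f=g(h)$ and $\varphi=\psi(h)$ with $g,\psi\in\F_q[y]$. Note that $g'\neq0$ and $h'\neq0$. Set
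$$m=\deg h,\qquad j=\deg g=d/m,\qquad k=|V_h|.$$
We first show that $h$ is an MVSP, and find a polynomial that plays the role of $x^q-x$ on its value set.

\begin{lem}\label{lem:inner}
The polynomial $h$ is an MVSP. There is $T\in\F_q[y]$ of degree $k$, vanishing on $V_h$, such that $\psi=g'T$. Moreover, $T'(v)=-1$ for every $v\in V_h$ such that $h-v$ has a simple root in $\overline{\F_q}$, and at most one $v\in V_h$ has no such root.
\end{lem}
\begin{proof}
The polynomial $(x^q-x)h'$ equals $\psi(h)/g'(h)$. Hence
\begin{equation}\label{eq:T}
(x^q-x)h'=T(h)
\end{equation}
for a nonzero $T\in\F_q[y]$, and $\psi=g'T$. By \eqref{eq:T}, $T$ vanishes on $V_h$ and $m\deg T\leq q+m-1$. Therefore
$$\lceil q/m\rceil\leq k\leq\deg T\leq\lfloor (q-1)/m\rfloor+1=\lceil q/m\rceil,$$
and equality holds throughout.

Let $v\in V_h$, and let $a$ be a simple root of $h-v$. Then \eqref{eq:T} gives $a^q=a$. Differentiating \eqref{eq:T} at $a$ gives $-h'(a)=T'(v)h'(a)$, so $T'(v)=-1$. If $h-v$ has no simple root, then its roots account for at least $m/2$ zeros of $h'$, counted with multiplicity. Since $\deg h'<m$, this happens for at most one $v$.
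\end{proof}

Let
$$B=\{v\in V_h:\ T'(v)=-1,\ g'(v)\neq0\}.$$
By Lemma~\ref{lem:inner}, $|B|\geq k-1-(j-1)=k-j$. For $b\in\F_q$, let $n_b$ be the number of $v\in B$ with $g(v)=b$. All three theorems follow from the next estimate.

\begin{prop}\label{prop:count}
We have $\displaystyle 2\sum_{b\in\F_q}n_b(n_b-1)\leq(j-1)(k+j-1)$.
\end{prop}
\begin{proof}
Let $t$ be an indeterminate, and let $y_1,\dots,y_j$ be the roots of the separable polynomial $g(y)-t$ over $\F_q(t)$. Define
$$D(t)=\prod_{i\neq i'}\big(\psi(y_i)-\psi(y_{i'})\big),$$
the product being over ordered pairs. It is symmetric in the $y_i$, which are integral over $\F_q[t]$, so $D\in\F_q[t]$. By the choice of $h$, the element $\psi(y_1)$ generates $\F_q(y_1)$ over $\F_q(t)$. Its conjugates $\psi(y_i)$ are therefore distinct, and $D\neq0$.

Extend the degree in $t$ to the splitting field, as the negative of a valuation. Each $y_i$ has degree $1/j$, and $\deg\psi\leq k+j-1$. As $D$ has $j(j-1)$ factors,
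$$\deg D\leq(j-1)(k+j-1).$$

Now fix $b\in\F_q$. For each $v\in B$ with $g(v)=b$, Hensel's lemma gives a root
$$y_v=v+\frac{t-b}{g'(v)}+\cdots\in\F_q[[t-b]]$$
of $g(y)-t$. Since $T(v)=0$ and $T'(v)=-1$,
$$\psi(y_v)=g'(y_v)T(y_v)\equiv-(t-b)\pmod{(t-b)^2}.$$
The right side does not depend on $v$. So $n_b(n_b-1)$ of the factors of $D$ vanish to order at least $2$ at $t=b$, and the other factors are integral there. Hence $b$ is a root of $D$ of multiplicity at least $2n_b(n_b-1)$. Summing over $b$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We have $k\geq q/m=jq/d$. If $k\leq3j$, then $q/d\leq3$ and there is nothing to prove, so assume $k>3j$. Since $g(B)\subseteq V_f$, the Cauchy--Schwarz inequality and Proposition~\ref{prop:count} give
$$|V_f|\geq\frac{|B|^2}{\sum_b n_b^2}\geq\frac{|B|^2}{|B|+\frac12(j-1)(k+j-1)}.$$
The right side increases with $|B|$. At $|B|=k-j$ its denominator is $\frac12\big((j+1)k+j^2-4j+1\big)$, which is at most $\frac12(j+1)(k+j)$. Also $(k-j)^2\geq(k-3j)(k+j)$. Thus
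$$|V_f|\geq\frac{2(k-j)^2}{(j+1)(k+j)}\geq\frac{2(k-3j)}{j+1}\geq\frac{2j}{j+1}\left(\frac qd-3\right).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If $f'=0$, then $|V_f|\geq2q/d$, as in the proof of Corollary~\ref{cor:two}. Assume $f'\neq0$. Since $h$ is an MVSP and $f$ is not, we have $j\geq2$. For $j\geq3$ the bound follows from the inequality just proved. For $j=2$ every $n_b$ is at most $2$, so Proposition~\ref{prop:count} gives
$$|V_f|\geq|g(B)|=|B|-\frac12\sum_b n_b(n_b-1)\geq k-2-\frac{k+1}{4}\geq\frac{3q}{2d}-\frac94.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Suppose that $f$ has $S\geq1$ split values and is not an MVSP. Then $f'\neq0$ and $j\geq2$. If $b$ is a split value, then $g-b$ has $j$ simple roots, and for each such root $v$ the polynomial $h-v$ has $m$ simple roots in $\F_q$. By Lemma~\ref{lem:inner} all these $v$ lie in $B$, so $n_b=j$. Proposition~\ref{prop:count} now gives
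$$S\leq\frac{k+j-1}{2j}\leq\frac{(q-1)/m+j}{2j}=\frac{q+d-1}{2d}.\qedhere$$
\end{proof}

\begin{rem}\label{rem:extract}
If $D$ is formed from $f$ and $\varphi$ in place of $g$ and $\psi$, it vanishes identically whenever $m>1$. Passing to $g$ is the counterpart of removing $x^{p^t}$ in \cite{Yip}: we extract the largest inner map responsible for the vanishing, and the loss in the final bound is measured by its degree. Two ingredients are older. The double zeros are those in the bound of St\"ohr and Voloch \cite{SV} for plane curves. Equation \eqref{eq:T} goes back to Mills \cite{Mills}, and Borges \cite{Bor} related it to the Frobenius nonclassical components of curves with separated variables.
\end{rem}

\section{Rational functions with small value sets}\label{sec:inverse}

The proof of Theorem~\ref{thm:inverse} starts by showing that curves of large degree contribute few solutions to $f(a)=f(b)$. Write $R=p^{\lceil n/2\rceil}$, so that $R\leq q$ and $R^2/p\leq q$.

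\begin{lem}\label{lem:curve}
For $0<\varepsilon\leq1$ there are $\ell\geq1$ and $c_0>0$, depending only on $\varepsilon$, such that an irreducible polynomial in $\F_q[X,Y]$ of total degree $e$ with $\ell<e\leq c_0R$ has at most $\varepsilon qe$ zeros in $\F_q^2$.
\end{lem}
\begin{proof}
Choose $\ell$ with $4/(\ell+3)\leq\varepsilon/2$, and put $\rho=\ell(\ell+3)/2$ and $c_0=\varepsilon/(2\rho+2)$. Then $\ell e<R$ and $q\geq e/c_0>\rho$. If the polynomial is not absolutely irreducible, it has at most $e^2\leq c_0qe$ zeros by B\'ezout's theorem.

Otherwise, let $\mathfrak g$ be the genus of the curve it defines, so that $2\mathfrak g-2<e^2$. Forms of degree $\ell$ cut out a linear series of dimension $\rho$ and degree $\ell e$ on the smooth model. This series has $\rho+1$ orders, which are integers in $[0,\ell e]$. We use two facts from \cite{SV}.
\begin{enumerate}
\item If $\nu$ is an order and $\binom{\nu}{\mu}\not\equiv0\pmod p$, then $\mu$ is an order.
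\item There are orders $\nu_0,\dots,\nu_{\rho-1}$ such that the smooth model has at most
$$\frac1\rho\Big((\nu_0+\dots+\nu_{\rho-1})(2\mathfrak g-2)+(q+\rho)\ell e\Big)$$
points over $\F_q$.
\end{enumerate}
By (1) and Lucas' theorem, the base-$p$ digits of an order have sum at most $\rho$. Every order is less than $R$, so every order is at most $\rho R/p$. Adding at most $e^2$ singular points to the bound in (2), we find that the number of zeros is at most
$$\rho\,\frac Rp\,e^2+\frac{2(q+\rho)e}{\ell+3}+e^2\leq\Big(\rho c_0+\frac4{\ell+3}+c_0\Big)qe\leq\varepsilon qe.\qedhere$$
\end{proof}

\begin{rem}\label{rem:power}
The range $p^{\lceil n/2\rceil}$ arises because a power of $p$ that is less than $R$ is at most $R/p$. This is the source of the term $\sqrt{q/p}$ in \cite{Yip}. Voloch \cite{V91} had used the same observation for arcs in planes of non-square order.
\end{rem}

We also need a theorem on subgroups that are close to all their conjugates.

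\begin{thm}[Schlichting \cite{Sch}; Bergman and Lenstra \cite{BL}]\label{thm:BL}
For every $E$ there is $E'$ with the following property. If $H$ is a subgroup of a group $\Gamma$ and $[H:H\cap\gamma H\gamma^{-1}]\leq E$ for all $\gamma\in\Gamma$, then $\Gamma$ has a normal subgroup $N$ with $[H:H\cap N]\leq E'$ and $[N:H\cap N]\leq E'$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Write $f=f_0^{p^i}$ with $f_0$ separable. Lemma~\ref{lem:triv} applied to $f_0$ gives $p^i\leq K$, and $x^{p^i}$ can be absorbed into $g_1$. So we may assume that $f$ is separable. The constant $c$ will be taken small in terms of $K$, and none of the bounds below depends on it. Since $1\leq d\leq cq$, this also makes $q$ large.

Let $\Omega$ be the Galois closure of $\F_q(x)/\F_q(f)$. Put $\Gamma=\Gal(\Omega/\F_q(f))$ and $H=\Gal(\Omega/\F_q(x))$. For $\gamma\in\Gamma$, set
$$w(\gamma)=[H:H\cap\gamma H\gamma^{-1}]=|H\gamma H|/|H|.$$
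Then $w(\gamma^{-1})=w(\gamma)$ and $w(\gamma\gamma')\leq w(\gamma)w(\gamma')$.

\smallskip
\emph{Step 1: many conjugates of $x$ have bounded degree over $\F_q(x)$.}
Write $f=P/Q$ in lowest terms. The irreducible factors of $P(X)Q(Y)-P(Y)Q(X)$ over $\F_q$ correspond to the double cosets $H\gamma H$. The factor attached to $H\gamma H$ has degree $w(\gamma)$ in each variable, and these degrees add up to $d$. By the Cauchy--Schwarz inequality, the product of the factors has at least $q^2/|V_f|\geq qd/K$ zeros in $\F_q^2$.

Apply Lemma~\ref{lem:curve} with $\varepsilon=1/(4K)$, and take $c\leq c_0/2$. A factor with $w(\gamma)>\ell$ has total degree at most $2w(\gamma)$, so these factors have at most $2\varepsilon qd=qd/(2K)$ zeros in all. Any factor has at most $qw(\gamma)$ zeros. Hence the degrees $w(\gamma)$ of the remaining factors add up to at least $d/(2K)$. In other words, the set
$$W=\{\gamma\in\Gamma:\ w(\gamma)\leq\ell\}$$
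has at least $|\Gamma|/(2K)$ elements. It is symmetric and contains $H$.

Let $\Gamma_1$ be the subgroup generated by $W$. If $\gamma_0,\dots,\gamma_s$ have word lengths $0,3,\dots,3s$ with respect to $W$, then the sets $\gamma_iW$ are disjoint, so $s+1\leq2K$. Thus every element of $\Gamma_1$ has length less than $6K$, and $w\leq\ell^{6K}$ on $\Gamma_1$. The fixed field of $\Gamma_1$ is $\F_q(f_1)$ for some $f_1\in\F_q(x)$. We have $f=g_0\circ f_1$ with $\deg g_0=[\Gamma:\Gamma_1]\leq2K$, and so
\begin{equation}\label{eq:f1}
|V_{f_1}|\leq 2K|V_f|=O(q/d).
\end{equation}

\smallskip
\emph{Step 2: a Galois closure of bounded genus.}
Apply Theorem~\ref{thm:BL} to $H\leq\Gamma_1$, obtaining a normal subgroup $N$ of $\Gamma_1$. Replace $N$ by the largest normal subgroup of $\Gamma_1$ contained in $HN$. This does not change $HN$, and the indices $[HN:H]$ and $[HN:N]$ remain bounded.

The fixed field of $HN$ is $\F_q(z)$, where $z=g_2(x)$ and $\deg g_2=[HN:H]$ is bounded. The fixed field $\Lambda$ of $N$ is the Galois closure of $\F_q(z)/\F_q(f_1)$. Put
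$$A=\Gal(\Lambda/\F_q(f_1)),\qquad M=\Gal(\Lambda/\F_q(z))=HN/N.$$
Then $|M|$ is bounded and $|A|\leq d|M|$. The field $\Lambda(x)$ is fixed by $H\cap N$. It is Galois over $\F_q(x)$, and restriction to $\Lambda$ identifies its Galois group with $M$.

The field $\Lambda(x)$ is generated by $x$ and at most $|M|$ conjugates of $z$. Each of these elements generates a rational subfield of bounded index in $\Lambda(x)$. Castelnuovo's inequality \cite[Theorem 3.11.3]{St} bounds the genus of a compositum of two subfields in terms of their genera and indices. Applying it repeatedly shows that $\Lambda(x)$, and hence $\Lambda$, has bounded genus.

It follows that $\Lambda/\F_q(f_1)$ has a bounded number of branch points. Indeed, after extending constants to $\overline{\F_q}$ it is a Galois extension of some degree $n_0$. Each branch point contributes at least $n_0/2$ to the different, whose degree is $2n_0+O(1)$ by the Riemann--Hurwitz formula. So only $O(d)$ elements $a\in\F_q$ have $f_1(a)$ equal to a branch point.

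\smallskip
\emph{Step 3: the centralizer of $M$ is large.}
Let $\Sigma$ be the set of elements of $M$ that act as the $q$-th power map on the constant field of $\Lambda(x)$. It is a coset of the subgroup fixing that constant field, and it generates $M$.

Fix $\sigma\in\Sigma$. By the Chebotarev density theorem \cite[Proposition 6.4.8]{FJ}, at least $q/|M|-O(\sqrt q)$ elements $a\in\F_q$ are unramified in $\Lambda(x)/\F_q(x)$ and have Frobenius element conjugate to $\sigma$. The implied constant is bounded because the degree and the genus are. Discard those $a$ for which $f_1(a)$ is a branch point of $\Lambda/\F_q(f_1)$, and call the remaining set $X_\sigma$. For $c$ small enough, $|X_\sigma|\gg q$.

For $a\in X_\sigma$, the element $\sigma$ is also a Frobenius element in $A$ for the rational place $f_1(a)$ of $\F_q(f_1)$. The number of rational places of $\F_q(z)$ above this place is therefore the number of fixed points of $\sigma$ on $A/M$. That number is
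$$\frac{|C_A(\sigma)|\cdot|\sigma^A\cap M|}{|M|}\leq|C_A(\sigma)|,$$
where $\sigma^A$ is the conjugacy class and $C_A(\sigma)$ the centralizer. So $f_1$ takes each value at most $|C_A(\sigma)|\deg g_2$ times on $X_\sigma$. Comparing with \eqref{eq:f1} gives $|C_A(\sigma)|\gg d\gg|A|$. Since $\Sigma$ has bounded size and generates $M$, the subgroup
$$Z=C_A(M)=\bigcap_{\sigma\in\Sigma}C_A(\sigma)$$
has bounded index in $A$.

\smallskip
\emph{Step 4: the decomposition.}
The group $M$ is normal in $ZM$. Hence $G=ZM/M$ acts faithfully on $\F_q(z)$ by $\F_q$-automorphisms, that is, as a subgroup of $\mathrm{PGL}_2(\F_q)$. Its fixed field is $\F_q(\pi(z))$ for a Galois cover $\pi$, and this field has degree $[A:ZM]$ over $\F_q(f_1)$. Thus $f_1=g_3\circ\pi\circ g_2$ with $\deg g_3$ bounded, and we take $g_1=g_0\circ g_3$.

If $f$ is a polynomial, then each field between $\F_q(f)$ and $\F_q(x)$ has exactly one place above the pole of $f$, and that place is rational. Choose every generator above to have its pole there. Then $g_1,\pi,g_2$ are polynomials. The group $G$ fixes the pole of $z$, so it consists of affine maps.
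\end{proof}

\section{Polynomials with exceptionally small value sets}\label{sec:examples}

The examples below show that the constants $3/2$, $1/2$ and $2$ in our results cannot be improved, and that Theorem~\ref{thm:inverse} needs a bound on the degree.

\begin{ex}\label{ex:gap}
Let $r$ be an odd prime power and $q$ a power of $r$. Let $\operatorname{Tr}(x)=x+x^r+\dots+x^{q/r}$, and take $f=(\operatorname{Tr}(x)^2+1)^2$, of degree $d=4q/r$. Its values are the elements $(y+1)^2$ with $y$ a square in $\F_r$. Two distinct squares give the same value exactly when their sum is $-2$. Counting points on a conic shows that there are $r/8+O(1)$ such unordered pairs. Hence
$$|V_f|=\frac{3r}{8}+O(1)=\frac{3q}{2d}+O(1).$$
For large $r$ this is not an MVSP, so Theorem~\ref{thm:gap} is sharp up to the additive constant.
\end{ex}

\begin{ex}\label{ex:split}
Let $d\geq5$ divide $q-1$, with $q>15$. Let $f$ be the Dickson polynomial defined by $f(u+u^{-1})=u^d+u^{-d}$. If $b\neq\pm1$ is a $d$-th power in $\F_q^*$, then $b+b^{-1}$ is a split value. So $f$ has at least $\frac{q-1}{2d}-1$ split values. On the other hand, $\gcd(d,q+1)\leq2$, so the elements $u$ with $u^{q+1}=1$ give at least $(q+1)/4$ values. Hence $f$ is not an MVSP, and Theorem~\ref{thm:split} is sharp up to an additive constant.
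\end{ex}

\begin{ex}\label{ex:two}
Let $q$ be odd and let $s\mid q-1$, with $s<q/4$. Then $f=(x^2+1)^s$ has degree $d=2s$ and at most $2(q-1)/d+1$ values. We claim that $\deg g\geq s$ whenever $f=g\circ h$ with $h$ an MVSP.

Such an $h$ has at least three values, so $(x^q-x)h'\in\F_q[h]$ by Mills' criterion \cite{Mills,BC}. Hence $\F_q(h)$ contains $f$ and $\varphi=(x^q-x)f'$. With $y=x^2+1$, we have $f=y^s$ and
$$\frac{\varphi}{f}=2s\,\frac{(y-1)^{(q+1)/2}-(y-1)}{y}.$$
The two leading coefficients of the numerator are nonzero, so no substitution $y\mapsto\zeta y$ with $\zeta\neq1$ fixes this function. Therefore $\F_q(f,\varphi)=\F_q(y)$, and $\deg h\leq2$. Letting $s$ and $q/s$ tend to infinity shows that $2-\varepsilon$ cannot be replaced by $2+o(1)$ in Corollary~\ref{cor:two}.
\end{ex}

\begin{ex}\label{ex:range}
A separable composition $g_1\circ\pi\circ g_2$ as in Theorem~\ref{thm:inverse} has at most $4C$ critical values, since a Galois cover has at most three.

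Let $q=r^2$ be odd, and let $f=x^{r+1}(x^r+x)$. It has degree $2r+1$ and $V_f\subseteq\F_r$, so $|V_f|\leq3q/d$. Its derivative is $x^{r+1}(x^{r-1}+2)$, and $f(a)=2a^3$ whenever $a^{r-1}=-2$. Thus $f$ has at least $(r-1)/3$ critical values.

Similarly, let $q=p^3$ be odd, and let $f=x^{1+p}+x^{p+p^2}+x^{p^2+1}$. It has degree $p^2+p$ and $V_f\subseteq\F_p$, so $|V_f|\leq2q/d$. Its derivative is $(x+x^p)^p$, and $f(a)=-a^2$ whenever $a^p=-a$. Thus $f$ has at least $(p+1)/2$ critical values.

In both families $d\leq3p^{\lceil n/2\rceil}$, and the conclusion of Theorem~\ref{thm:inverse} fails for large $q$.
\end{ex}

\end{document}
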